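\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[all]{xy}
\usepackage[top=1in,bottom=1in,left=1.25in,right=1.25in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zl}{\mathbb{Z}_{(p)}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\TR}{\mathrm{TR}}
\newcommand{\ch}{\mathrm{ch}}
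\newcommand{\pd}{\mathrm{pd}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\fib}{\operatorname{fib}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\Hu}{p^{r,m}_{r,n}\Omega^{\bullet}}

\begin{document}

\title[The sharp range for $K$-theory over truncated Witt vectors]{The sharp range for the relative $K$-theory of smooth schemes over truncated Witt vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X_\centerdot$ be a $p$-adic smooth scheme over $W(\Bbbk)$, with $\Bbbk$ perfect of odd characteristic $p$. Hu expressed the relative $K$-sheaves $\mathcal K_{X_n,X_m,i}$ through complexes of differential forms $\Hu_{X_\centerdot}$ for $i\le p-4$. We prove such a formula for $i\le 2p-4$, on every affine open, and show that this range is optimal. In every weight, the same complexes give the top $p-2$ cohomology sheaves of relative syntomic cohomology. As an application, on a flat $p$-adic scheme of dimension at most $2p-3$, a class in $K_0(X_m)$ lifts to $X_n$ if and only if its Chern character in negative cyclic homology does.

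The proof uses a Chern character with values in cyclic homology with divided powers, which is defined in all degrees and for all $p$-torsion free rings.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Grothendieck's variational Hodge conjecture \cite{Gro66} predicts that an algebraic cohomology class stays algebraic in a family as long as it stays in the Hodge filtration. Its $p$-adic form \cite{Eme97} concerns a smooth projective scheme $X$ over $W(\Bbbk)$, where $\Bbbk$ is a perfect field of characteristic $p$. Write $X_n$ for the reduction of $X$ modulo $p^n$. Bloch, Esnault, and Kerz \cite{BEK14} settled the formal part of this problem, with rational coefficients and for $p$ large compared with the dimension. The restriction on $p$ was removed in \cite{Bei14} and \cite{AMMN22}; for semistable schemes see \cite{BLMP26}.

Rational results do not see a single step $X_m\subset X_n$, because the groups $K_i(X_n,X_m)$ are $p$-torsion. To study these steps, Hu \cite{Hu25} introduced the complexes
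\[
\Hu_{X_\centerdot}:\qquad p^{rm}\mathcal O_{X_{rn}}\to p^{(r-1)m}\Omega^1_{X_{(r-1)n}}\to\dots\to p^m\Omega^{r-1}_{X_n},
\]
placed in degrees $0,\dots,r-1$. His main theorem is an isomorphism of Nisnevich sheaves
\begin{equation}\label{eq:Hu}
\mathcal K_{X_n,X_m,i}\cong\bigoplus_{r=1}^i\mathcal H^{2r-i-1}\big(\Hu_{X_\centerdot}\big)\qquad(n>m\ge1)
\end{equation}
for $i\le p-4$. He deduces a criterion for lifting classes from $K_0(X_m)$ to $K_0(X_n)$ in dimension at most $p-6$. In this paper we find the exact range in which \eqref{eq:Hu} holds, and we show what remains true outside it.

\subsection{Main results}
Throughout, $p$ is odd and $n>m\ge1$.

\begin{theorem}[= Theorem \ref{thm:main} and Proposition \ref{prop:sharp}]\label{thm:A}
Let $U_\centerdot$ be an affine $p$-adic smooth scheme over $W(\Bbbk)$.
\begin{enumerate}[(i)]
\item For $i\le 2p-4$, and also for $i=2p-3$ if $m\ge2$, there is a natural Chern character isomorphism
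\[
\ch:K_i(U_n,U_m)\xrightarrow{\ \cong\ }\bigoplus_{r=1}^iH^{2r-i-1}\big(\Gamma(U_1,\Hu_{U_\centerdot})\big).
\]
Hence \eqref{eq:Hu} holds in this range for Zariski, Nisnevich and \'etale sheaves.
\item Let $m=1$. For $i=2p-3$ and $U_n=\operatorname{Spec}W_n(\Bbbk)$, the two groups in \textup{(i)} are not isomorphic. For no $i\ge2p-3$ is there an isomorphism between them which is natural in $U_\centerdot$.
\end{enumerate}
\end{theorem}

Thus $2p-4$ is the optimal bound in \eqref{eq:Hu}. We also obtain the Zariski form of Hu's theorem, which is expected in \cite[\S1.5]{Hu25} (Remark \ref{rem:zar}).

Although the formula fails for large $i$, a part of it survives in every degree. The motivic spectral sequence of \cite{BMS19} computes $K_i(X_n,X_m)$ from the relative syntomic cohomology groups $H^{2r-i}(\Z_p(r)(X_n,X_m))$. The next theorem identifies the terms with $r\ge i-p+3$ with the corresponding summands of \eqref{eq:Hu}, for all $i$.

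\begin{theorem}[= Theorem \ref{thm:weights}]\label{thm:B}
Let $X_\centerdot$ be a $p$-adic smooth scheme over $W(\Bbbk)$. For every $r\ge1$ and every $j\ge r-p+3$, there is a natural isomorphism of Zariski sheaves
\[
\mathcal H^j\big(\Z_p(r)_{X_n,X_m}\big)\cong\mathcal H^{j-1}\big(\Hu_{X_\centerdot}\big).
\]
\end{theorem}

Both theorems come from a statement which needs neither smoothness nor commutativity. Let $A$ be a $p$-torsion free ring and $A_n=A/p^nA$. We define groups $\HC^{\pd}_*(A;n,m)$ by multiplying the columns of Connes' bicomplex of $A$ by the divided powers of the ideals $(p^m)$ and $(p^n)$; see \eqref{eq:C}.

\begin{theorem}[= Theorem \ref{thm:flat}]\label{thm:C}
The Goodwillie--Jones Chern character induces natural maps
\[
\ch:K_i(A_n,A_m)\to\HC^{\pd}_{i-1}(A;n,m)\qquad(i\in\Z).
\]
They are bijective for $i\le2p-4$, and for $i=2p-3$ if $m\ge2$. For every $i$, the kernel and cokernel are killed by a power of $p$ which depends only on $p$ and $i$.
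\end{theorem}

This gives an integral and infinitesimal variational Hodge theorem. It applies, for example, to semistable schemes, and over ramified bases.

\begin{theorem}[= Theorem \ref{thm:lift} for $i=0$]\label{thm:D}
Let $X_\centerdot$ be a flat $p$-adic scheme with $X_1$ noetherian of dimension $d$, and let $\xi\in K_0(X_m)$.
\begin{enumerate}[(i)]
\item If $d\le2p-3$, then $\xi$ lifts to $K_0(X_n)$ if and only if its Chern character in $\HC^-_0(X_m)$ lifts to $\HC^-_0(X_n)$.
\item For any $d$, if the Chern character of $\xi$ lifts, then so does $p^c\xi$, with $c$ depending only on $p$ and $d$.
\end{enumerate}
\end{theorem}

For smooth $X_\centerdot$ with $d\le p$, the obstruction lies in Hu's group $\bigoplus_{r=1}^{d-1}\mathbb H^{2r}(X_1,\Hu_{X_\centerdot})$ (Proposition \ref{prop:hodge}).

\subsection{Comparison with earlier work}
Hu's range comes from Brun's comparison of relative $K$-theory with cyclic homology \cite{Bru01}, applied to the square-zero extensions $A_{n+1}\to A_n$. We do not use Brun's theorem or the results of \cite{Hu25}, except in Remark \ref{rem:zar}.

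The closest work in method is that of Antieau, Mathew, Morrow, and Nikolaus. For a commutative ring $R$ henselian along $p$, \cite[Corollary B]{AMMN22} connects $K(R,(p);\Z_p)$ with $\Sigma\HC(R,(p);\Z_p)$ by a zigzag of quasi-isogenies. If $R$ is $p$-torsion free, it gives isomorphisms in degrees at most $2p-5$. That integral statement is the case ``$n=\infty$, $m=1$'', and it does not apply to the rings $A_n$. The last assertion of Theorem \ref{thm:C} is a variant of their quasi-isogeny, in which the zigzag is replaced by one explicit map. In weights $r\le p-2$, Theorem \ref{thm:B} can also be deduced from \cite[Theorem F]{AMMN22}. We borrow two ideas from that paper: the use of cyclotomic spectra with vanishing Tate construction, and tensoring with $\THH(\F_p)$.

Angeltveit \cite[Theorem C]{Ang11} computed the groups $K_i(W_n(\Bbbk),\Bbbk)$ for $i\le2p-2$, and found the summand $\Z/p$ in degree $2p-3$ which is responsible for Theorem \ref{thm:A}(ii). The case $j=r$, $m=1$ of Theorem \ref{thm:B} corresponds to the description of relative Milnor $K$-theory by Kurihara's exponential \cite{Kur98}, \cite[Theorem 12.3]{BEK14}. In \S\ref{sec:weights} we reduce modulo $(p,v_1)$, as in \cite{BM23} and \cite{HLS24}. The fact that $\F_p\otimes^{\mathbf L}\Z/p^m$ does not depend on $m$, used in \S\ref{sub:modp}, is the simplest case of the crystallinity studied in \cite{HLS24}.

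\subsection{The Chern character with divided powers}
The relative Hochschild complex of $\Z\to\Z/p^m$ is a lattice in an explicit rational mixed complex. Allowing divided powers of $p^m$ gives a slightly larger lattice $N_m$, whose Tate construction vanishes. Every circle-equivariant map to $N_m$ is therefore cyclotomic, and this produces $\ch$. The two lattices first differ in degree $2p-2$, which proves Theorem \ref{thm:C} for $i\le2p-5$. In degree $2p-4$ the possible kernel is an Artin--Schreier quotient of $A/p$. It disappears because, for finite $n$, high $p$-th powers are closed forms.

\subsection{Further problems}
\begin{enumerate}[(i)]
\item For fixed $m\ge2$ we have not determined the last degree in which \eqref{eq:Hu} holds. Our map stops at $2p-3$, since in degree $2p-2$ its target involves $p^{mp}/p!$ in place of $p^{mp}$.
\item Hu defines his Chern character through universal Chern classes of weight less than $p$. We have not compared it with ours where both exist.
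\item We do not know whether the bound on $d$ in Theorem \ref{thm:D}(i) is optimal.
\end{enumerate}

\subsection{Organization of the paper}
In \S\ref{sec:chern} we construct the Chern character, and in \S\ref{sec:flat} we prove Theorem \ref{thm:C}. Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:D} are proved in \S\ref{sec:smooth}, \S\ref{sec:weights} and \S\ref{sec:lift}.

\subsection{Notations and conventions}
\begin{enumerate}[(i)]
\item A \emph{flat $p$-adic scheme} $X_\centerdot$ is a system of flat $\Z/p^n$-schemes with $X_n=X_{n+1}\otimes\Z/p^n$. It is \emph{smooth over $W(\Bbbk)$} if the $X_n$ are compatibly smooth and of finite type over $W_n(\Bbbk)$. An affine open $U_\centerdot$ corresponds to the $p$-torsion free ring $A=\varprojlim\mathcal O(U_n)$.
\item For a functor $E$ and a ring map $R\to R'$, we write $E(R,R')$ for the fiber of $E(R)\to E(R')$. An object is \emph{$c$-connective} if $\pi_j=0$ for $j<c$. The circle group is $\T$.
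\item Hochschild and cyclic homology are derived and taken over $\Z$. The functors $\THH$, $\HH$, $\TC$, and all tensor products, homotopy orbits and Tate constructions of spectra, are $p$-completed. Cyclotomic spectra are $p$-typical, as in \cite{AN21}.
\end{enumerate}

\section{A Chern character with divided powers}\label{sec:chern}

\subsection{Two lattices in a mixed complex}
We identify $\Zl$-module spectra with $\T$-action with mixed complexes, that is, with dg modules over $\Lambda=\Zl[B]/(B^2)$. The Hochschild homology of a flat dga $E$ then corresponds to its normalized Hochschild complex $(C(E),b,B)$; see \cite{Hoy15}. Homotopy orbits of a tensor product are computed by $\otimes^{\mathbf L}_\Lambda$.

Let $I_m^{[s]}\subset\Zl$ be the ideal generated by the $p^{mj}/j!$ with $j\ge s$. We have $v_p(j!)\le(j-1)/(p-1)$ for $j\ge1$, and $mj-(j-1)/(p-1)$ increases with $j$. Thus, for $s\ge1$,
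\begin{equation}\label{eq:pd}
p^{ms}/s!\in I_m^{[s]}\subset\big(p^{ms-\lfloor(s-1)/(p-1)\rfloor}\big).
\end{equation}
In particular $\bigcap_sI_m^{[s]}=0$, and
\begin{equation}\label{eq:pdlow}
I_m^{[s]}=(p^{ms})\quad\text{for }s<p,\qquad I_m^{[s]}=(p^{ms-1})\quad\text{for }s=p,\ p+1.
\end{equation}

Consider the mixed complex over $\mathbb Q$ with basis $\eta_s$ of degree $2s-2$ and $\xi_s$ of degree $2s-1$, for $s\ge1$, whose only nonzero operations are $B\eta_s=\xi_s$ and $b\eta_{s+1}=-\xi_s$. It contains the mixed subcomplexes
\[
H_m=\bigoplus_{s\ge1}\Big(\Zl\frac{p^{ms}}{(s-1)!}\eta_s\oplus\Zl\frac{p^{ms}}{s!}\xi_s\Big)\ \subset\ N_m=\bigoplus_{s\ge1}\big(I_m^{[s]}\eta_s\oplus I_m^{[s]}\xi_s\big).
\]
We have $H_n\subset H_m$ and $N_n\subset N_m$. All these complexes map to $\Zl$ by $\eta_1\mapsto1$.

\begin{lemma}\label{lem:lattice}
\begin{enumerate}[(i)]
\item $\HH(\Z/p^m)$ is the cone of $H_m\to\Zl$, compatibly in $m$.
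\item In degrees at most $2p$, the complex $N_m/H_m$ consists of one group $\Z/p$, in degree $2p-2$. In each degree it is killed by a power of $p$ independent of $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Resolve $\Z/p^m$ by the exterior algebra $E_m=\Zl[\varepsilon]$, with $|\varepsilon|=1$ and $d\varepsilon=p^m$. The map $E_n\to E_m$ sends $\varepsilon$ to $p^{n-m}\varepsilon$. The complex $C(E_m)$ has the basis $x_s=1\otimes\varepsilon^{\otimes s}$, $y_s=\varepsilon\otimes\varepsilon^{\otimes s}$ for $s\ge0$. Its only nonzero operations are $by_s=\pm p^mx_s$ and $By_{s-1}=\pm sx_s$ (compare \cite[\S7]{Bru01}). For (i), send $x_0$ to $1$, $y_{s-1}$ to $\pm p^{ms}\eta_s/(s-1)!$ and $x_s$ to $\pm p^{ms}\xi_s/s!$, with signs independent of $m$. Part (ii) follows from \eqref{eq:pd} and \eqref{eq:pdlow}.
\end{proof}

\subsection{Tate-acyclic modules}
Let $\mathcal D$ be the $\infty$-category of $p$-complete, bounded below, $\T$-equivariant $\THH(\Z)$-modules. Let $\mathcal C$ be the corresponding $\infty$-category of modules in cyclotomic spectra. An unadorned $\otimes$ between such modules is taken over $\THH(\Z)$. The completion of a bounded below mixed complex $Y$ lies in $\mathcal D$ via $\THH(\Z)\to\Z$, and $\THH(A)\otimes Y=\HH(A)\otimes_\Z Y$ for every ring $A$.

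An object of $\mathcal C$ is an object $Y$ of $\mathcal D$ with an equivariant semilinear map $\varphi:Y\to Y^{tC_p}$. By \cite{NiS18}, $\TC(Y)$ is the fiber of $\can-\varphi:Y^{h\T}\to Y^{t\T}$. Taking $\varphi=0$ defines an exact functor $\mathcal D\to\mathcal C$. If $Y$ has zero Frobenius and $Z\in\mathcal C$, then $Z\otimes Y$ has zero Frobenius, so
\begin{equation}\label{eq:zero}
\TC(Z\otimes Y)=\Sigma(Z\otimes Y)_{h\T}.
\end{equation}

We call $Y\in\mathcal D$ \emph{Tate-acyclic} if $(Z\otimes Y)^{tC_p}=0$ for all $Z\in\mathcal D$. Induced modules $\T_+\wedge Y'$ are Tate-acyclic, and the property is stable under shifts and extensions. If $Y$ is Tate-acyclic, zero is its only Frobenius, and $Y^{h\T}=\Sigma Y_{h\T}$. Moreover, every equivariant map from an object of $\mathcal C$ to $Y$ is cyclotomic in a unique way, because the space of compatibilities with the Frobenii is contractible.

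\begin{lemma}\label{lem:acyclic}
The module $N_m$ is Tate-acyclic. If $m\ge2$, so is $\tau_{\le2p-3}(\THH(\F_p)\otimes N_m)$.
\end{lemma}

\begin{proof}
Ignoring $b$, the complex $N_m/p$ is a sum of free $\Lambda/p$-modules of rank one, indexed by $s$. The differential from the $(s+1)$-st to the $s$-th vanishes whenever $I_m^{[s+1]}\ne I_m^{[s]}$, and this happens for infinitely many $s$. So $N_m/p$ is a direct sum of finite extensions of induced modules, whose connectivities tend to infinity. This remains true after tensoring with $Z\in\mathcal D$. Such a sum is also a product, and it commutes with homotopy orbits and homotopy fixed points. Hence $(Z\otimes N_m)^{tC_p}/p=0$, and the first assertion follows by $p$-completeness.

Let $m\ge2$. By \eqref{eq:pdlow}, $I_m^{[s+1]}\neq I_m^{[s]}$ for all $s\le p-1$. Thus $N_m/p$ is the sum of $\bigoplus_{s\le p-1}\Lambda/p\,[2s-2]$ and a $(2p-2)$-connective complex. It follows that $\tau_{\le2p-3}(N_m/p\,[2j])$ is induced for each $j\ge0$. The Postnikov filtration of $\HH(\F_p)$ gives a filtration of $\HH(\F_p)\otimes_\Z N_m$ with graded pieces $N_m/p\,[2j]$. It splits once the action is forgotten, so $\tau_{\le2p-3}$ preserves its cofiber sequences. The second assertion follows.
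\end{proof}

\subsection{Definition of the Chern character}
Let $M_m=\THH(\Z,\Z/p^m)\in\mathcal C$. By Lemma \ref{lem:lattice}(i) we have equivariant maps
\[
M_m\to M_m\otimes\Z=H_m\to N_m,
\]
compatible in $m$. By Lemma \ref{lem:acyclic} the composite is cyclotomic. Let $F_m\in\mathcal C$ be its fiber. We write $M_{n,m}$, $N_{n,m}$ and $F_{n,m}$ for the cofibers of the transition maps from level $n$ to level $m$.

\begin{construction}\label{cons:ch}
Let $A$ be a $p$-torsion free ring, and let $C(A)$ be the normalized Hochschild complex of $A\otimes_\Z\Zl$. Since $N_m$ is semifree over $\Lambda$, the spectrum $(\THH(A)\otimes N_{n,m})_{h\T}$ is represented by
\begin{equation}\label{eq:C}
\bC_{n,m}(A)=\Big(\bigoplus_{s\ge1}C(A)\otimes_\Z\big(I_m^{[s]}/I_n^{[s]}\big)[2s-2],\ b+B\Big).
\end{equation}
Here $B$ maps the $s$-th column to the $(s-1)$-st, using the inclusions $I^{[s]}\subset I^{[s-1]}$. We put $\HC^{\pd}_q(A;n,m)=H_q(\bC_{n,m}(A))$.

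On the other hand, $\THH(A)\otimes M_{n,m}=\THH(A_n,A_m)$. The groups $K_i(A_n,A_m)$ are $p$-primary of bounded exponent \cite[Theorem A]{GeH11}, so the cyclotomic trace $K(A_n,A_m)\to\TC(A_n,A_m)$ is an equivalence \cite{DGM13}. We obtain a natural fiber sequence
\begin{equation}\label{eq:fiber}
\cE(A):=\TC(\THH(A)\otimes F_{n,m})\to K(A_n,A_m)\xrightarrow{\ \ch\ }\bC_{n,m}(A)[1].
\end{equation}
By construction, $\ch$ is the Goodwillie--Jones Chern character $K(A_n,A_m)\to\HC^-(A_n,A_m)$ followed by the map
\begin{equation}\label{eq:GJ}
\HC^-(A_n,A_m)\to(\HH(A)\otimes_\Z N_{n,m})^{h\T}=\bC_{n,m}(A)[1].
\end{equation}
\end{construction}

\section{Relative \texorpdfstring{$K$}{K}-theory of \texorpdfstring{$p$}{p}-torsion free rings}\label{sec:flat}

\begin{theorem}\label{thm:flat}
Let $A$ be a $p$-torsion free ring. The map $\ch:K_i(A_n,A_m)\to\HC^{\pd}_{i-1}(A;n,m)$ is bijective for $i\le2p-4$, and for $i=2p-3$ if $m\ge2$. For every $i$, its kernel and cokernel are killed by a power of $p$ depending only on $p$ and $i$.
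\end{theorem}

The proof is a study of the fiber $\cE(A)$.

\subsection{Connectivity of the fiber}

\begin{lemma}\label{lem:F}
The module $F_m$ is $(2p-3)$-connective, and $\pi_{2p-3}F_m\cong\Z/p$. Each $\pi_jF_m$ is killed by a power of $p$ independent of $m$.
\end{lemma}

\begin{proof}
There is a fiber sequence $M_m\otimes\tau_{\ge1}\THH(\Z)\to F_m\to(N_m/H_m)[-1]$. The first term is filtered with graded pieces $H_m\otimes_\Z\THH_j(\Z)[j]$, for $j\ge1$. By B\"okstedt's calculation these groups $\THH_j(\Z)$ are finite, and they vanish for $j<2p-1$. Now apply Lemma \ref{lem:lattice}(ii).
\end{proof}

If $Y\in\mathcal C$ is $c$-connective, the composite $\pi_cY\to\pi_cY^{tC_p}\to\widehat H^0(C_p,\pi_cY)$ induces an endomorphism $\overline\varphi$ of $(\pi_cY)/p$. It is compatible with tensor products. For $Y=\THH(A)$ it sends the class of $a$ to the class of $a^p$. The following lemma is standard.

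\begin{lemma}\label{lem:bottom}
If $Y\in\mathcal C$ is $c$-connective, then $\TC(Y)$ is $(c-1)$-connective, and $(\pi_{c-1}\TC(Y))/p$ is naturally the cokernel of $1-\overline\varphi$.
\end{lemma}

\begin{proof}
By \cite[Theorem 9 and Remark 2.5]{AN21}, $\TR(Y)$ is $c$-connective, and $\TC(Y)$ is the fiber of $1-F$ on $\TR(Y)$. The group $D=\pi_c\TR(Y)$ has an operator $V$ with $FV=p$ and $D/VD=\pi_cY$. Since $Vx=(1-F)Vx+px$, the cokernel of $1-F$ on $D/p$ equals its cokernel on $D/(p,V)$. The description $\TR^2(Y)=Y\times_{Y^{tC_p}}Y^{hC_p}$ shows that $F$ acts on $D/(p,V)$ as $\overline\varphi$.
\end{proof}

\subsection{Reduction to characteristic \texorpdfstring{$p$}{p}}\label{sub:modp}

\begin{proposition}\label{prop:modp}
Let $Z\in\mathcal C$ be connective.
\begin{enumerate}[(i)]
\item If $m\ge2$, then $\TC(Z\otimes F_m)$ is $(2p-2)$-connective.
\item For all $m\ge1$, the group $\pi_j\TC(Z\otimes F_m)$ is killed by a power of $p$ depending only on $p$ and $j$.
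\end{enumerate}
\end{proposition}

\begin{proof}
The maps $F_1\to M_1\to\THH(\Z)$ have cofibers $N_1$ and $\THH(\F_p)$. Hence $\TC(Z\otimes F_m)$ is an iterated extension of
\begin{equation}\label{eq:three}
\TC(Z\otimes F_1\otimes F_m),\qquad\Sigma(Z\otimes N_1\otimes F_m)_{h\T},\qquad\TC(Z\otimes F'),
\end{equation}
where $F'=\THH(\F_p)\otimes F_m$. The module $F'$ is the fiber of the map
\[
G:=\THH(\F_p)\otimes M_m\to N':=\THH(\F_p)\otimes N_m.
\]
Now $\F_p\otimes_\Z E_m=\F_p[\varepsilon]$ has zero differential, so it is graded by the powers of $\varepsilon$. Therefore $G=\THH(\F_p,\F_p[\varepsilon])=\bigoplus_{k\ge1}G_k$, and the Frobenius maps $G_k$ to $G_{pk}^{tC_p}$ \cite[Appendix A]{AMMN22}. In the normalized cyclic bar construction, weight $k$ has internal degree $k$ and simplicial degree at least $k-1$. So $G_k$ is $(2k-2)$-connective. The $G_{\ge k}$ form a filtration in $\mathcal C$. Its graded pieces have zero Frobenius, and so does $G/G_{\ge p}$. By \eqref{eq:zero} and Lemma \ref{lem:bottom}, $\TC(Z\otimes G_{\ge k})$ is $(2k-1)$-connective.

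(i) The first two terms of \eqref{eq:three} are $(4p-7)$-connective and $(2p-2)$-connective, respectively, and $4p-7\ge2p-2$. For the third, let $N''=\tau_{\le2p-3}N'$. It is Tate-acyclic by Lemma \ref{lem:acyclic}, and hence so is $\tau_{\ge2p-2}N'$. The map $G\to N''$ factors through $G/G_{\ge p}$, because $G_{\ge p}$ is $(2p-2)$-connective, and this factorization is automatically cyclotomic. Thus $F'$ is an iterated extension in $\mathcal C$ of
\[
G_{\ge p},\qquad\fib(G/G_{\ge p}\to N''),\qquad(\tau_{\ge2p-2}N')[-1].
\]
The last two have zero Frobenius. They are $(2p-3)$-connective, the middle one because $F'$ and the other two are. So $\TC(Z\otimes-)$ takes all three to $(2p-2)$-connective spectra.

(ii) Call a family of spectra, indexed by $Z$ and $m$, \emph{bounded} if it is uniformly bounded below and, for each $j$, one power of $p$ kills $\pi_j$ of all its members. Boundedness is preserved by extensions and homotopy orbits. The second term of \eqref{eq:three} is bounded by Lemma \ref{lem:F}. The homotopy groups of $Z\otimes G_k$ and $Z\otimes N'$ are $\F_p$-vector spaces. By \eqref{eq:zero} and the filtration $G_{\ge k}$, the third term is bounded too. The first term has the original form, with $Z$ replaced by the $(2p-3)$-connective module $Z\otimes F_1$. After $l$ iterations, the remainder $\TC(Z\otimes F_1^{\otimes l}\otimes F_m)$ is $l(2p-3)$-connective. This proves (ii).
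\end{proof}

\subsection{The degree \texorpdfstring{$2p-4$}{2p-4}}
We need one classical calculation. Let $W=W(\F_q)$, with $q=p^f$ and fraction field $L$. The groups $\TC_j(W,\F_q)$ for $j=2p-4$ and $2p-3$ are $H^2(L,\Z_p(p-1))$ and $H^1(L,\Z_p(p-1))$; see \cite{BoM95}, \cite{HeM03}. Local duality gives
\begin{equation}\label{eq:BM}
\TC_{2p-4}(W,\F_q)=0,\qquad\TC_{2p-3}(W,\F_q)\cong\Z_p^{f}\oplus\Z/p.
\end{equation}

\begin{proposition}\label{prop:end}
For every $p$-torsion free ring $A$, the boundary map
\[
\delta:\HC^{\pd}_{2p-4}(A;n,m)\to\pi_{2p-4}\cE(A)
\]
of \eqref{eq:fiber} is surjective.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:modp}(i) we may assume $m=1$. The cokernel of $\delta$ is derived $p$-complete, so it suffices to show that $\delta$ maps onto $Q(A)=(\pi_{2p-4}\cE(A))/p$. The module $F_{n,1}$ is $(2p-3)$-connective, and its bottom homotopy group is a quotient of $\Z/p$. We may assume that this group is nonzero. Then $\overline\varphi$ acts on it by a scalar $\kappa\in\F_p$. By Lemma \ref{lem:bottom}, $Q(A)$ is naturally the quotient of $\HH_0(A)/p$ by the relations $[a]=\kappa[a^p]$. So we may also assume $\kappa\ne0$.

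\emph{Step 1: $A=W=W(\F_q)$ with $q=p^{p-1}$.} The equation $y=\kappa y^p$ has a nonzero solution in $\F_q$. Hence $Q(W)\ne0$. By \eqref{eq:BM}, the boundary map
\[
\pi_{2p-4}(\THH(W)\otimes N_1)_{h\T}\to\pi_{2p-4}\TC(\THH(W)\otimes F_1)
\]
is surjective. Its target maps onto $\pi_{2p-4}\cE(W)$, since $\TC(\THH(W)\otimes F_n)$ is $(2p-4)$-connective. So $\delta$ is surjective for $W$. As $\HH(W)=W$, the source of $\delta$ is $p^{p-1}W/p^{(p-1)n}W$, given by the column $s=p-1$ of \eqref{eq:C}.

\emph{Step 2: $A=\Z[x]$.} The sequence \eqref{eq:fiber} splits according to the grading by powers of $x$: the part of $\THH(\Z[x])$ with degrees in $\{1,p,p^2,\dots\}$ is a direct summand in $\mathcal C$. The corresponding summand of $Q(\Z[x])$ is $\F_p\cdot[x]$.

Consider $x^{p^k}\otimes p^{p-1}$ in the column $s=p-1$. Its image under $B$ has the homology class $p^{k+p-1}x^{p^k-1}dx$ in the next column, which vanishes for large $k$. The columns have no homology in Hochschild degrees greater than $1$. So this element extends to a cycle, homogeneous of degree $p^k$ in $x$, which defines $z\in\HC^{\pd}_{2p-4}(\Z[x];n,1)$. In $Q(\Z[x])$ we have $\delta(z)=\lambda[x]$ for some $\lambda\in\F_p$.

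The map $x\mapsto a\in W$ sends $z$ to $p^{p-1}a^{p^k}$. These elements span $\HC^{\pd}_{2p-4}(W;n,1)$ modulo $p$. If $\lambda$ were zero, the map to $Q(W)$ would vanish, contradicting Step 1. Hence $\lambda\ne0$.

\emph{Step 3: any $A$.} For $a\in A$, naturality along $x\mapsto a$ shows that $\lambda[a]$ lies in the image of $\delta$. The classes $[a]$ span $Q(A)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flat}]
Consider the long exact sequence of \eqref{eq:fiber}. By Lemmas \ref{lem:F} and \ref{lem:bottom}, $\cE(A)$ is $(2p-4)$-connective. So $\ch$ is bijective for $i\le2p-5$ and surjective for $i=2p-4$. It is injective for $i=2p-4$ by Proposition \ref{prop:end}. The remaining assertions follow from Proposition \ref{prop:modp}, since $\cE(A)$ is the cofiber of $\TC(\THH(A)\otimes F_n)\to\TC(\THH(A)\otimes F_m)$.
\end{proof}

\section{The Chern character isomorphism for smooth schemes}\label{sec:smooth}

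In this section and the next, $A$ is the ring of an affine $p$-adic smooth scheme over $W(\Bbbk)$, and $\Omega^a_A$ is its module of continuous $a$-forms. For $r\ge1$, let $\Omega^{\pd}(r)$ be the complex
\[
I_m^{[r]}A/I_n^{[r]}A\xrightarrow{d}I_m^{[r-1]}\Omega_A^1/I_n^{[r-1]}\Omega^1_A\xrightarrow{d}\dots\xrightarrow{d}I_m^{[1]}\Omega_A^{r-1}/I_n^{[1]}\Omega_A^{r-1}
\]
in degrees $0,\dots,r-1$. By \eqref{eq:pdlow},
\begin{equation}\label{eq:agree}
\Omega^{\pd}(r)\text{ and }\Hu_A\text{ coincide in degrees greater than }r-p.
\end{equation}

\subsection{Decomposition by weights}

\begin{proposition}\label{prop:dec}
There is a natural decomposition $\bC_{n,m}(A)=\bigoplus_{w\in\Z/(p-1)}\bC^w$. The complex $\bC^w$ has a natural decreasing filtration $\Fil^r\bC^w$, indexed by the $r\ge1$ congruent to $w$. The term $\Fil^r\bC^w$ is $(r-1)$-connective, and the $r$-th graded piece is naturally quasi-isomorphic to $\Omega^{\pd}(r)[2r-2]$.
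\end{proposition}

\begin{proof}
Let $C_s=C(A)\otimes_\Z I_m^{[s]}/I_n^{[s]}$. It is isomorphic to the Hochschild complex of $A_N$ over $\Z/p^N$ for some $N$. The cotangent complex of $A_N$ over $\Z/p^N$ is the projective module $\Omega^1_A/p^N$, because $\Bbbk$ is perfect. By the Hochschild--Kostant--Rosenberg theorem, $H_a(C_s)=I_m^{[s]}\Omega^a_A/I_n^{[s]}\Omega^a_A$, and $B$ induces $d$. The subcomplexes
\[
\Fil^r=\bigoplus_{s\ge1}(\tau_{\ge r-s}C_s)[2s-2]
\]
are $(r-1)$-connective. Mapping each column of $\Fil^r/\Fil^{r+1}$ to its homology gives a quasi-isomorphism to $\Omega^{\pd}(r)[2r-2]$.

Let $e_a^{(j)}\in\mathbb Q[S_a]$ be the Eulerian idempotents, and put $\psi^k=\sum_jk^je_a^{(j)}$. For positive integers $k$, the element $\psi^k$ lies in $\Z[S_a]$ and acts on the normalized Hochschild complex. It commutes with $b$, satisfies $\psi^kB=kB\psi^k$, and acts on $a$-forms by $k^a$ \cite[\S4.5--4.6]{Lod98}. By continuity, these statements hold for all $k\in\Z_p$, with $\psi^k\in\Z_p[S_a]$. Let $\zeta\in\mu_{p-1}\subset\Z_p^\times$ act on $C_s$ by $\zeta^s\psi^\zeta$. This is an action on the filtered complex $\bC_{n,m}(A)$, and $\zeta$ acts on $\Omega^{\pd}(r)$ by $\zeta^r$. We take for $\bC^w$ its eigenspaces.
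\end{proof}

\begin{theorem}\label{thm:main}
Let $i\le2p-4$, or let $i=2p-3$ and $m\ge2$. Then $\ch$ induces a natural isomorphism
\[
K_i(A_n,A_m)\cong\bigoplus_{r=1}^iH^{2r-i-1}\big(\Hu_A\big).
\]
\end{theorem}

\begin{proof}
By Theorem \ref{thm:flat}, it suffices to compute $H_{i-1}(\bC^w)$ for $i\le2p-3$. The piece $\Omega^{\pd}(r)[2r-2]$ has homology in degrees $[r-1,2r-2]$. So it contributes only if $(i+1)/2\le r\le i$. Fix such an $r$, and let $w$ be its class. The pieces of $\bC^w$ of smaller weight have homology in degrees at most $2r-2p\le i-3$. The complex $\Fil^{r+p-1}\bC^w$ is $i$-connective, since $r\ge(i+1)/2\ge i-p+2$. Therefore
\[
H_{i-1}(\bC^w)=H^a(\Omega^{\pd}(r)),\qquad a=2r-i-1.
\]
We have $r-a=(i+1-a)/2$. So $r\le p-1$ if $a=0$, and $a-1>r-p$ if $a\ge1$. In both cases \eqref{eq:agree} gives $H^a(\Omega^{\pd}(r))=H^a(\Hu_A)$.
\end{proof}

\begin{remark}\label{rem:zar}
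For large $N$, the ghost map $W_N(A_1)\to A_N$ makes $\Hu_A$ a complex of $W_N(A_1)$-modules with linear differentials, compatible with \'etale base change. Its cohomology groups therefore form \'etale sheaves on affine schemes \'etale over $X_1$. By Theorem \ref{thm:main}, so do the groups $K_i(A_n,A_m)$ in the stated range. Consequently Hu's own Chern character, which is an isomorphism of Nisnevich sheaves for $i\le p-4$, is an isomorphism on every affine open and of Zariski sheaves.
\end{remark}

\subsection{Optimality of the range}
Let $G_i(A)$ denote the right-hand side in Theorem \ref{thm:main}, with $m=1$.

\begin{proposition}\label{prop:sharp}
Let $n\ge2$. The groups $K_{2p-3}(W_n(\Bbbk),\Bbbk)$ and $G_{2p-3}(W(\Bbbk))$ are not isomorphic. For $i\ge2p-3$, the functors $A\mapsto K_i(A_n,A_1)$ and $G_i$ are not isomorphic.
\end{proposition}

\begin{proof}
We have $G_{2p-3}(W(\Bbbk))\cong W_{(p-1)(n-1)}(\Bbbk)$. In this group every element of order $p$ is divisible by $p$. By \cite[Theorem C]{Ang11}, however, $K_{2p-3}(W_n(\Bbbk),\Bbbk)$ has a direct summand $\Z/p$.

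Here is an independent proof when $\Bbbk$ has $p^f$ elements and $n\ge3$. Put $W=W(\Bbbk)$. By Proposition \ref{prop:modp}(i), for $l\ge2$ we have $\TC_{2p-4}(W,W_l)=0$ and $\TC_{2p-3}(W,W_l)=p^{(p-1)l}W$, compatibly in $l$. So $K_{2p-3}(W_n,\Bbbk)$ is the cokernel of $\TC_{2p-3}(W,W_n)\to\TC_{2p-3}(W,\Bbbk)$. This map factors through level $2$, so its image consists of multiples of $p$. By \eqref{eq:BM}, $K_{2p-3}(W_n,\Bbbk)/p$ has dimension $f+1$, whereas $G_{2p-3}(W)/p$ has dimension $f$.

For a functor $E$, let $LE(A)$ be the cokernel of $E(A[T])\oplus E(A[T^{-1}])\to E(A[T^{\pm1}])$, the rings being $p$-completed. By the fundamental theorem of $K$-theory \cite[\S6]{ThT90}, $L$ takes relative $K_i$ to relative $K_{i-1}$. The complex $\Hu$ of $A[T^{\pm1}]$ is graded by the degree in $T$. The parts of nonzero degree come from $A[T]$ and $A[T^{-1}]$. The part of degree zero is
\[
\Hu_A\ \oplus\ p^{r-1,m}_{r-1,n}\Omega^\bullet_A[-1]\cdot d\log T.
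\]
Hence $LG_i=G_{i-1}$. A natural isomorphism in a degree $i\ge2p-3$ would thus give one in degree $2p-3$, which is impossible.
\end{proof}

\section{Relative syntomic cohomology in all weights}\label{sec:weights}

Let $\Z_p(r)$ be the syntomic complexes of \cite{BMS19}. We write $\mathcal H^j(\Z_p(r)_{X_n,X_m})$ for the Zariski sheaf associated with $A\mapsto H^j(\Z_p(r)(A_n,A_m))$.

\begin{theorem}\label{thm:weights}
For $r\ge1$ there is a natural map $\ch_r:\Z_p(r)(A_n,A_m)\to\Omega^{\pd}(r)[-1]$. It is an equivalence for $r\le p-2$. For every $r$ and every $p$-adic smooth scheme $X_\centerdot$ over $W(\Bbbk)$, it induces isomorphisms
\[
\mathcal H^j\big(\Z_p(r)_{X_n,X_m}\big)\cong\mathcal H^{j-1}\big(\Hu_{X_\centerdot}\big)\qquad(j\ge r-p+3).
\]
\end{theorem}

\subsection{The Chern character in weight \texorpdfstring{$r$}{r}}
Let $S$ be a $p$-torsion free quasiregular semiperfectoid ring \cite[\S4]{BMS19}. Then each $S_n$ is quasiregular semiperfectoid, and a quasisyntomic cover of $S$ induces one of $S_n$. Let $P_m$ be the cone of $N_m\to\Zl$. Its homotopy groups are $I_m^{[k]}/I_m^{[k+1]}$, in the degrees $2k\ge0$. The module $\THH(S)\otimes F_{n,m}$ is the total fiber of
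\begin{equation}\label{eq:square}
\begin{gathered}
\xymatrix{
\THH(S_n)\ar[r]\ar[d]&\THH(S_m)\ar[d]\\
\HH(S)\otimes_\Z P_n\ar[r]&\HH(S)\otimes_\Z P_m.}
\end{gathered}
\end{equation}
All four corners have their homotopy in even degrees \cite[Lemma 5.14, Theorem 7.1]{BMS19}. Apply $\pi_{2r}(-)$, $\pi_{2r}((-)^{h\T})$ and $\pi_{2r}((-)^{t\T})$ to the square, and call the total fibers $\cT^r$, $\cN^r$ and $\cP^r$. As $r$ varies, these are complexes of graded modules over $\pi_{2*}\TC^-(S)$.

The bottom arrow of \eqref{eq:square} is an equivalence on Tate constructions. So $\cP^r$ is computed by the top row, whose Frobenius defines $\varphi:\cN^r\to\cP^r$. Let $D(r)$ be the fiber of $\can-\varphi$. The columns of $\bC_{n,m}(S)$ have even homology, so we obtain a fiber sequence
\begin{equation}\label{eq:Dr}
D(r)\to\Z_p(r)(S_n,S_m)\xrightarrow{\ \ch_r\ }H_{2r-2}(\bC_{n,m}(S))[-1].
\end{equation}
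It is linear over $\bigoplus_r\Z_p(r)(S)$. Shifted by $2r$, it is the $r$-th graded piece of a complete filtration on \eqref{eq:fiber}, given by the double-speed Postnikov filtrations of the corners.

We extend these objects to $A$ by quasisyntomic descent. The group $H_{2r-2}(\bC_{n,m}(S))$ is filtered by columns, with graded pieces $\pi_{2(r-s)}\HH(S)\otimes_\Z I_m^{[s]}/I_n^{[s]}$. On $A$ these become $(I_m^{[s]}\Omega_A^{r-s}/I_n^{[s]}\Omega_A^{r-s})[s-r]$. The filtered object therefore lies in the heart of the Beilinson $t$-structure, so it is a chain complex with these terms. As in \cite[\S5]{BMS19}, its differential is induced by $B$. Thus the last term of \eqref{eq:Dr} becomes $\Omega^{\pd}(r)[-1]$, and this defines $\ch_r$.

From now on all complexes are evaluated on $A$, and $e=r-p+2$.

\begin{lemma}\label{lem:T}
The complex $\cT^r$ vanishes for $r\le p-2$, and lies in degrees at most $e$ for all $r$. There is a cyclic group $J$, independent of $r$, with $H^e(\cT^r)\cong\Omega_A^{r-p+1}\otimes J$. Under this isomorphism, the class of a unit $y$ in $H^1(\Z_p(1)(A))$ acts as $\pm d\log y$.
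\end{lemma}

\begin{proof}
Define $\cT^r_{\HH}$ like $\cT^r$, with $\HH$ in the top row of \eqref{eq:square}. We use the fiber sequence of \cite[Remark 5.5.8]{BL22} for the Nygaard graded pieces. It shows that, for $R$ quasiregular semiperfectoid, the fiber of $\pi_{2r}\THH(R)\to\pi_{2r}\HH(R)$ has a natural finite filtration with graded pieces
\[
\big(\wedge^a\mathbb L_{R/\Z}\otimes^{\mathbf L}_\Z\Z_p/(r-a)\big)[-a-1],\qquad0\le a<r.
\]
Only the $a\le r-p$ contribute. The fiber of $\wedge^a\mathbb L_{A_n/\Z}\to\wedge^a\mathbb L_{A_m/\Z}$ is connective, since this map is surjective on $\pi_0$. So the fiber of $\cT^r\to\cT^r_{\HH}$ lies in degrees at most $e-1$, and it vanishes for $r<p$.

Let $J_k$ be the total fiber of the square formed by $\pi_{2k}\HH(\Z/p^l)\to\pi_{2k}P_l$ for $l=n,m$. It lies in degrees $[0,2]$. The complex $\cT^r_{\HH}$ has a finite filtration with graded pieces $\Omega_A^{r-k}[k-r]\otimes^{\mathbf L}J_k$, for $0\le k\le r$. By Lemma \ref{lem:lattice}(ii), $J_k=0$ for $k\le p-2$ and for $k=p$, while $J_{p-1}$ is the fiber of a map $\Z/p\to\Z/p$. The pieces with $k>p$ lie in degrees at most $e-1$. The lemma follows, with $J=H^1(J_{p-1})$.
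\end{proof}

\subsection{Reduction modulo \texorpdfstring{$(p,v_1)$}{(p,v1)}}

\begin{lemma}\label{lem:D}
The complex $D(r)$ vanishes for $r\le p-2$, and lies in degrees at most $e+1$ for all $r$. There are surjections $H^e(\cT^r)\to H^{e+1}(D(r))/p$ which commute with multiplication by classes of units.
\end{lemma}

\begin{proof}
Let $\mathcal I\subset\pi_0\mathrm{TP}(S)$ be the prismatic ideal. We use two facts from \cite[Constructions 2.1, 2.7 and Remark 2.10]{BM23}. First, $\varphi$ maps $\pi_{-2}\TC^-(S)$ into $\mathcal I\pi_{-2}\mathrm{TP}(S)$. Second, there is a class $v_1\in H^0(\F_p(p-1)(\Z_p))$ whose image generates $\mathcal I\pi_{2p-2}\mathrm{TP}(S)$ modulo $p$. We denote derived reduction modulo $(p,v_1)$ by a bar.

By evenness, the fiber of $\cN^r\to\cT^r$ over $S$ is $\pi_{-2}\TC^-(S)\otimes_{\pi_0\TC^-(S)}\cN^{r+1}$. The restriction of $\varphi$ to this fiber factors through $\mathcal I\otimes\cP^r\to\cP^r$, which modulo $p$ is multiplication by $v_1$. Hence $\varphi:\overline\cN{}^r\to\overline\cP{}^r$ factors naturally through a map
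\[
\varphi':\overline\cT{}^r\to\overline\cP{}^r,
\]
semilinear over $\pi_{2*}\TC^-(S)$. Also, the cofiber of $\can:\cN^r\to\cP^r$ has a natural finite filtration with graded pieces $\cT^s$, for $0\le s<r$.

Now evaluate on $A$ and apply Lemma \ref{lem:T}. The map $\can:H^j(\overline\cN{}^r)\to H^j(\overline\cP{}^r)$ is bijective for $j>e$ and surjective for $j=e$. The map $\varphi$ is zero for $j>e$. So $\overline D(r)$ lies in degrees at most $e+1$, and $H^{e+1}(\overline D(r))$ is the cokernel of $\can-\varphi$ on $H^e$. In this cokernel every element has the form $\can(x)=\varphi(x)$. Thus $\varphi'$ maps $H^e(\overline\cT{}^r)=H^e(\cT^r)/p$ onto it. For $r\le p-2$ the same argument gives $\overline D(r)=0$.

Finally, $D(r)=0$ for $r<0$, since the other two terms of \eqref{eq:Dr} vanish. The lemma follows by induction from the cofiber sequences
\[
D(r-p+1)/p\xrightarrow{\ v_1\ }D(r)/p\to\overline D(r)
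\]
and the $p$-completeness of $D(r)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weights}]
By Lemma \ref{lem:D}, $\ch_r$ is an equivalence for $r\le p-2$. For any $r$, it is bijective on $H^j$ for $j>e+1$ and surjective for $j=e+1=r-p+3$. In view of \eqref{eq:agree}, it remains to show that the boundary map
\[
\delta_r:H^{e-1}(\Omega^{\pd}(r))\to H^{e+1}(D(r))
\]
is Zariski locally surjective for $r\ge p-1$. It is enough to do this modulo $p$.

Take first $r=p-1$. By Lemma \ref{lem:D}, the graded pieces $D(s)[2s]$ of $\cE(A)$ vanish for $s\le p-2$ and are $(2p-3)$-connective for $s\ge p$. Hence $\pi_{2p-4}\cE(A)=H^2(D(p-1))$. The graded pieces of $\bC_{n,m}(A)$ of weight at most $p-2$ have no homology in degree $2p-4$. So the map $\delta$ of Proposition \ref{prop:end} factors through $\delta_{p-1}$, and $\delta_{p-1}$ is surjective.

For general $r$, we may assume that $\Omega^1_A$ is generated by logarithmic differentials of units. By Lemmas \ref{lem:T} and \ref{lem:D}, $H^{e+1}(D(r))/p$ is then spanned by products of $H^2(D(p-1))$ with $r-p+1$ classes of units. The boundary maps are linear over these classes, up to sign. So the surjectivity of $\delta_r$ follows from that of $\delta_{p-1}$.
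\end{proof}

\section{Consequences in deformation theory}\label{sec:lift}

Let $X_\centerdot$ be a flat $p$-adic scheme, with $X_1$ noetherian of finite dimension $d$. We define $\HC^{\pd}_*(X;n,m)$ and $\HC^-_*(X_n)$ by Zariski sheafification and hypercohomology. The \emph{obstruction map} is the composite
\[
\mathrm{ob}:K_i(X_m)\to K_{i-1}(X_n,X_m)\xrightarrow{\ \ch\ }\HC^{\pd}_{i-2}(X;n,m).
\]

\begin{theorem}\label{thm:lift}
For $\xi\in K_i(X_m)$, consider the following conditions.
\begin{enumerate}[(a)]
\item $\xi$ lifts to $K_i(X_n)$.
\item The Chern character of $\xi$ in $\HC^-_i(X_m)$ lifts to $\HC^-_i(X_n)$.
\item $\mathrm{ob}(\xi)=0$.
\end{enumerate}
They are equivalent if $d+i\le2p-3$, and also if $d+i=2p-2$ and $m\ge2$. In general \textup{(a)} implies \textup{(b)}, \textup{(b)} implies \textup{(c)}, and \textup{(c)} implies that $p^c\xi$ lifts, with $c$ depending only on $p$ and $d+i$.
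\end{theorem}

\begin{proof}
Clearly (a) implies (b). By \eqref{eq:GJ}, $\mathrm{ob}$ factors through the boundary map $\HC^-_i(X_m)\to\HC^-_{i-1}(X_n,X_m)$. So (b) implies (c).

Sheafify \eqref{eq:fiber}, and write $\cE$ and $\bC$ for the resulting sheaves. Relative $K$-theory satisfies Zariski descent \cite{ThT90}. So (c) says that the boundary of $\xi$ comes from $\pi_{i-1}\mathbf R\Gamma(X_1,\cE)$. This group has a finite filtration by subquotients of $H^a(X_1,\pi_{a+i-1}\cE)$, for $0\le a\le d$. The last assertion therefore follows from Proposition \ref{prop:modp}(ii). The group vanishes if $d+i\le2p-4$. By Proposition \ref{prop:modp}(i), it also vanishes if $d+i\le2p-2$ and $m\ge2$.

If $d+i=2p-3$, the group is $H^d(X_1,\pi_{2p-4}\cE)$. The functor $H^d$ is right exact. By Proposition \ref{prop:end}, the boundary map
\[
\pi_{i-1}\mathbf R\Gamma(X_1,\tau_{\ge2p-4}\bC)=H^d(X_1,\pi_{2p-4}\bC)\to H^d(X_1,\pi_{2p-4}\cE)
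\]
is surjective. It factors through $\HC^{\pd}_{i-1}(X;n,m)$. Hence $\pi_{i-1}\mathbf R\Gamma(X_1,\cE)$ maps to zero in $K_{i-1}(X_n,X_m)$, and (c) implies (a).
\end{proof}

\begin{proposition}\label{prop:hodge}
Suppose that $X_\centerdot$ is smooth over $W(\Bbbk)$ and $d\le p$. Then there is a natural isomorphism
\[
\HC^{\pd}_{-2}(X;n,m)\cong\bigoplus_{r=1}^{d-1}\mathbb H^{2r}\big(X_1,\Hu_{X_\centerdot}\big),
\]
and a class in $K_0(X_m)$ lifts to $K_0(X_n)$ if and only if its obstruction in this group is zero.
\end{proposition}

\begin{proof}
Use Proposition \ref{prop:dec}. The sheaf $\Fil^r\bC^w$ is $(r-1)$-connective, so its hypercohomology is $(r-1-d)$-connective. For $r\ge d$, it therefore has no homology in degrees at most $-2$. This applies to all $r\ge p$. So $\bC^w$ contributes only through its graded piece of weight $r\le p-1$, and only if $r\le d-1$. That piece is $\Hu_{X_\centerdot}[2r-2]$ by \eqref{eq:agree}, which gives the isomorphism. The lifting criterion follows from Theorem \ref{thm:lift}, since $p\le2p-3$.
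\end{proof}

\end{document}
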